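\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,scale=.76]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbf{T}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Bin{{\rm Bin}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Cores and rigidity in scale-free random graphs]{Cores and rigid clusters for percolation\\ on large scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-core, $k\geq3$, for Bernoulli bond percolation on a large preferential attachment graph. We obtain a law of large numbers for its size and show that, unlike in the classical random graphs, it emerges without a jump, with an explicit critical exponent. At the same threshold, a giant rigid cluster appears in dimension $k-1$, the graph becomes macroscopically far from $(k-1)$-orientable, and bootstrap percolation from the oldest vertices reaches a positive fraction of the graph. The main tool is a coupling which trades a little percolation for a drift of the birth times in the local limit.
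\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

The preferential attachment algorithm of \cite{BA} produces a scale-free random graph by adding vertices one at a time. We shall work with its sequential version (see \cite{BBCS}), which depends on an integer $m\geq 1$ and a real number $\beta>-m$. The graph $G_1$ consists of the vertices $0$ and $1$, joined by $m$ parallel edges. In order to pass from $G_n$ to $G_{n+1}$, the new vertex $n+1$ emits $m$ edges one after the other, and the $i$-th of these is attached to $u\in\{0,\ldots,n\}$ with probability
$$\frac{\deg(u)+\beta}{2mn+i-1+\beta(n+1)}\,,$$
where $\deg(u)$ is the current degree of $u$. We call $n+1$ the tail of this edge and $u$ its head. The degrees in $G_n$ follow a power law with exponent $\tau=3+\beta/m$, and we set
$$a=m+\beta\,,\qquad \alpha=\frac{m+\beta}{2m+\beta}\,,\qquad \gamma=1-\alpha=\frac{m}{2m+\beta}\,.$$
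Each edge receives an independent uniform mark in $[0,1]$, and is called open when its mark is at most $p$. We write $G^{(p)}_n$ for the graph of open edges, parallel edges being merged.

Percolation on such graphs goes back to \cite{BR} and \cite{R05}. For $m=1$, $G_n$ is a tree, and \cite{BUB} determined the sizes of the largest clusters in the supercritical regime, which is then $1-p\sim c/\ln n$. For $m\geq2$, a giant cluster appears at a threshold which is positive if and only if $\beta>0$, and which was computed by \cite{HHR}. In closely related models, the transition is known to have infinite order \citep{EMO}, and the critical and subcritical regimes have been described recently by \cite{JMM}, \cite{MS} and \cite{BBHR}.

These works deal with connected components, to which a vertex belongs as soon as one of its neighbors does. Our purpose is to treat the stronger forms of cohesion in which several neighbors are needed. The basic example is the $k$-core $C^{(p)}_n$, that is, the largest subgraph of $G^{(p)}_n$ with minimum degree at least $k$. The youngest vertex of a subgraph has at most $m$ neighbors in that subgraph, so the $k$-core is empty for $k>m$. We assume throughout that
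$$3\leq k\leq m\,,\qquad\hbox{and we set}\quad d=k-1\,.$$
In the Erd\H{o}s--R\'enyi graph, the density of the $k$-core jumps from zero to a positive value at its threshold \citep{PSW}. This is a standard instance of a first order transition, and it persists for random graphs with prescribed degrees of finite variance; see \cite{DGM} and \cite{JL}. Our first result shows that preferential attachment graphs behave differently, however large $\tau$ may be.

\begin{theorem}\label{T1}
There is a continuous function $\kappa:[0,1]\to[0,1]$ such that for every $p$,
$$\lim_{n\to\infty}n^{-1}|C^{(p)}_n|=\kappa(p)\qquad\hbox{in probability,}$$
and there is $p_k\in[0,1)$ such that $\kappa(p)>0$ if and only if $p>p_k$.

{\rm (i)} If $k\alpha>1$, then $p_k>0$, and for some constant $c\in(0,\infty)$,
$$\kappa(p)\sim c\,(p-p_k)^{1/(k\alpha-1)}\qquad\hbox{as }p\downarrow p_k\,.$$

{\rm (ii)} If $k\alpha\leq1$, then $p_k=0$. As $p\downarrow0$, we have $\kappa(p)\asymp p^{k/(1-k\alpha)}$ when $k\alpha<1$, and $\ln(1/\kappa(p))\asymp p^{-k}$ when $k\alpha=1$.
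\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. The transition in (i) is thus neither of first order, as for the Erd\H{o}s--R\'enyi core, nor of infinite order, as for the giant cluster of growing graphs. Informally, the oldest $\varepsilon n$ vertices of $G_n$ span a smaller version of $G_n$, and when $p$ decreases to $p_k$ the core retreats towards the oldest vertices instead of collapsing. Note also that the core survives for all $p>0$ if and only if $\tau\leq2+1/(k-1)$, whereas the giant cluster does so if and only if $\tau\leq 3$.

The closest earlier result that we know of is due to \cite{R08}. He considered the graph with independent edges and connection probabilities $c/\sqrt{ij}$, a mean-field version of the case $\beta=0$, and used the product form of this kernel to show that its $k$-core emerges continuously, with exponent $2/(k-2)$. This agrees with (i) for $\alpha=1/2$.

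Three other classical notions are related to the core.
\begin{itemize}
\item Let $A^{(p)}_{n,K}$ be the smallest set which contains $\{0,\ldots,K\}$ and every vertex having at least $d$ neighbors in that set, in the graph $G^{(p)}_n$. This is the outcome of $d$-neighbor bootstrap percolation started from the oldest vertices.
\item Place the vertices at generic points of $\R^d$, say at i.i.d. standard Gaussian points $z_u$. A motion is a family of vectors $\nu_u\in\R^d$ such that $\langle z_u-z_v,\nu_u-\nu_v\rangle=0$ for each open edge $\{u,v\}$. A set of vertices is rigid if every motion satisfies this identity for all pairs $u,v$ in the set. Let $\rho^{(p)}_n$ be the size of the largest rigid set.
\item Let $X^{(p)}_n=\max_S\,(e(S)-d|S|)$, where $S$ is a possibly empty set of vertices and $e(S)$ counts the edges of $G^{(p)}_n$ inside $S$. This excess is the least number of edges which must be deleted so that the others can be oriented with all in-degrees at most $d$; see \cite{H}.
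\end{itemize}

\begin{theorem}\label{T2}
There are continuous functions $\theta$ and $\varphi$ on $[0,1]$, both positive exactly on $(p_k,1]$, such that for every $p$ and every sequence $K_n\to\infty$ with $K_n=o(n)$,
$$\lim_{n\to\infty}n^{-1}|A^{(p)}_{n,K_n}|=\lim_{n\to\infty}n^{-1}\rho^{(p)}_n=\theta(p)\quad\hbox{and}\quad\lim_{n\to\infty}n^{-1}X^{(p)}_n=\varphi(p)$$
in probability.
\end{theorem}

So the four transitions take place at the same point, and none of them has a jump. In the Erd\H{o}s--R\'enyi graph with bounded mean degree, on the contrary, bootstrap percolation from $o(n)$ vertices reaches only $o(n)$ vertices \citep{JLTV}, and $d$-orientability is lost strictly after the $(d+1)$-core has appeared \citep{CSW,FR}. For $d=2$, a giant rigid cluster then appears, with a jump, at the orientability threshold \citep{KMT}; see \cite{LNPR} for higher dimensions. Bootstrap percolation on $G_n$ itself, from random initial vertices, was studied by \cite{AF}.

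We have no closed formula for $p_k$, but $p_k$, $\kappa$, $\theta$ and $\varphi$ are all read from one trajectory of a differential system in the plane. For $p\leq p_k$, we only prove that the sets above have size $o(n)$.

Our approach starts from the local limit of $G_n$. As in \cite{DM}, we view it as a branching random walk on the scale of logarithmic birth times. Local convergence yields upper bounds only, because a vertex of the core may owe its membership to vertices which are arbitrarily far away. The key observation is that deleting the edges between vertices of almost the same age amounts to percolation combined with a drift. At the cost of a slight decrease of $p$, support from far away can then be replaced by support from nearby vertices of large degree. This argument is inspired by the sliding method of \cite{BN}. Its effect resembles the threshold saturation of spatially coupled systems \citep{KRU,HMU,W}, except that here the coupling is produced by the growth of the graph.

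Section \ref{S2} is devoted to the local limit. We prove the laws of large numbers for the core and for bootstrap percolation in Section \ref{S3}. In Section \ref{S4}, we deal with rigidity and with the excess, and use the latter to compute the critical exponent.

\section{Regular subtrees of the percolated P\'olya point tree}\label{S2}

We first reduce the existence of infinite open $d$-ary subtrees in the local limit to a planar differential system. We then study this system near the threshold, and finally present the coupling with a drift.

\subsection{Description of the tree and of the differential system}

In the P\'olya point tree $\T$, each vertex has a birth time $t\leq0$ and a strength $\Gamma>0$, and each vertex other than the root is either old or young. The birth time of the root has density $\e^t$. A vertex with birth time $t$ and strength $\Gamma$ begets, independently,
\begin{itemize}
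\item $m$ old children (only $m-1$ if it is itself young), whose birth times are obtained by subtracting from $t$ i.i.d. exponential variables with rate $\alpha$;
\item young children, born at the atoms of a Poisson process on $(t,0]$ with intensity $\Gamma\gamma\e^{\gamma(s-t)}\d s$.
\end{itemize}
The strengths are independent gamma variables with unit rate, and with shape $a+1$ for old vertices and $a$ for the others. The edges of $\T$ also carry uniform marks, and a child is called open when the edge to its parent is open.

We say that every vertex is $0$-supported, and that a vertex is $(r+1)$-supported if it has at least $d$ open children which are $r$-supported. A vertex is \emph{supported} if it is $r$-supported for all $r$, which means that it is the root of an infinite open $d$-ary subtree. Let $\theta(p)$ be the probability that the root is supported, and $\kappa(p)$ the probability that it has at least $k$ open supported children.

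Denote by $u(t)$ and $y(t)$ the probabilities that a vertex born at time $t$ is supported, when it is respectively old and young, and set
\begin{equation}\label{E1}
\bar x(t)=p\int_{-\infty}^t\alpha\e^{-\alpha(t-s)}u(s)\,\d s\,,\qquad
\bar\lambda(t)=p\int_t^0\gamma\e^{\gamma(s-t)}y(s)\,\d s\,.
\end{equation}
Each old child of a vertex born at time $t$ is open and supported with probability $\bar x(t)$, and the number of its open supported young children is Poisson with parameter $\Gamma\bar\lambda(t)$. So write $N_{i,b}(x,\lambda)$ for the sum of a $\Bin(i,x)$ variable and an independent mixed Poisson variable with parameter $\Gamma\lambda$, where $\Gamma$ has the gamma law with shape $b$, and define
$$U(x,\lambda)=\P(N_{m,a+1}(x,\lambda)\geq d)\,,\qquad Y(x,\lambda)=\P(N_{m-1,a}(x,\lambda)\geq d)\,.$$
We then have
\begin{equation}\label{E2}
u=U(\bar x,\bar\lambda)\,,\qquad y=Y(\bar x,\bar\lambda)\,.
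\end{equation}
The equations \eqref{E1}--\eqref{E2} are monotone, and iterating them from $u=y=1$ gives the probabilities of being $r$-supported. Hence $(u,y)$ is their greatest solution with values in $[0,1]$. Differentiating \eqref{E1} leads to the system
\begin{equation}\label{E3}
x'=\alpha\,(pU(x,\lambda)-x)\,,\qquad \lambda'=-\gamma\,(\lambda+pY(x,\lambda))\,.
\end{equation}
The functions $U$ and $Y$ are polynomials in $x$ of degree at most $m$, and they extend smoothly to $\lambda>-1$. Since $m-1\geq d$, we also have $Y(x,\lambda)\geq x^d$ for $x\in[0,1]$ and $\lambda\geq0$.

\begin{lemma}\label{L1}
For $p\in(0,1]$, the system \eqref{E3} has a unique maximal solution $(x_p,\lambda_p)$ with values in $[0,1]\times(0,\infty)$ which is defined on an interval $(-\infty,T_p)$ and satisfies $\lambda_p(0)=1$. The function $x_p$ is positive and non-increasing. Both this solution and $T_p\in(0,\infty]$ depend continuously on $p$.
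\end{lemma}

\proof As $\lambda'\leq-\gamma\lambda$, we may take $\lambda$ as the variable, and we look for a solution to
$$\frac{\d x}{\d\lambda}=\Phi_p(x,\lambda):=\frac{\alpha\,(x-pU)}{\gamma\,(\lambda+pY)}$$
which stays in $[0,1]$ for all $\lambda>0$. Since $\Phi_p(0,\lambda)<0\leq\Phi_p(1,\lambda)$, no solution can leave $[0,1]$ when $\lambda$ decreases, and a solution which stays in $[0,1]$ for all $\lambda$ never vanishes.

When $\lambda\to\infty$, the polynomials $U$ and $Y$ tend to $1$ and their derivatives in $x$ tend to $0$. So $\lambda\,\partial_x\Phi_p\to\alpha/\gamma$, uniformly in $x$ and $p$. Hence there is $\Lambda_0$ such that for $\Lambda_0\leq\lambda\leq\Lambda$, two solutions which belong to $[0,1]$ at $\Lambda$ differ at $\lambda$ by at most $(\lambda/\Lambda)^{\alpha/(2\gamma)}$. This gives uniqueness. It also shows that the solutions started from $x=1$ at $\lambda=\Lambda$ converge as $\Lambda\to\infty$, uniformly in $p$, which gives existence and continuity in $p$. We recover the time parametrization from the second equation in \eqref{E3}, and $T_p$ is the time at which $\lambda_p$ reaches $0$.

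Along \eqref{E3}, $z=x-pU$ satisfies $z'\geq-\alpha(1-p\,\partial_xU)z$, because $U$ increases with $\lambda$. The approximating solutions start with $z\geq0$. Thus $x_p\geq pU$, and $x_p$ is non-increasing.

Finally, $x'\geq-\alpha x$. So if $T_p<\infty$, then $x_p(T_p)>0$ and $\lambda'_p(T_p)<0$, that is, the axis $\lambda=0$ is crossed transversally. The continuity of $T_p$ now follows from the continuous dependence of solutions on parameters and initial values. \QED

\begin{lemma}\label{L2}
If $T_p=\infty$, then $u=y=0$. Otherwise, $(\bar x,\bar\lambda)(t)=(x_p,\lambda_p)(t+T_p)$ for $t\leq0$.
\end{lemma}

\proof Suppose that $(u,y)$ is not identically zero. Since $Y\geq x^d$, the function $y$ is then positive on a set of positive measure, so $\bar\lambda(t)\to\infty$ and $u(t)\to1$ as $t\to-\infty$. It follows that $\bar x$, $y$ and $\bar\lambda$ are positive on $(-\infty,0)$, whereas $\bar\lambda(0)=0$. By uniqueness in Lemma \ref{L1}, $T_p<\infty$ and $(\bar x,\bar\lambda)$ is the stated shift of $(x_p,\lambda_p)$. Conversely, when $T_p<\infty$, this shift provides a non-zero solution to \eqref{E1}--\eqref{E2}, so the greatest solution is not zero. \QED

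We introduce two more functions, whose meaning will appear in Section \ref{S4}:
$$\varphi(p)=\E\big((\Bin(m,\bar x(0))-d)^+\big)\,,\qquad \psi(p)=\frac mp\int_{-\infty}^0\e^t\,\bar x(t)\,y(t)\,\d t\,.$$
From now on, we often drop the index $p$. When $T<\infty$, Lemma \ref{L2} yields
\begin{equation}\label{E4}
\begin{gathered}
\kappa(p)=\int_{-\infty}^T\e^{t-T}\,\P(N_{m,a}(x,\lambda)\geq k)\,\d t\,,\qquad
\psi(p)=\frac mp\int_{-\infty}^T\e^{t-T}\,x\,Y(x,\lambda)\,\d t\,,\\
\varphi(p)=\E\big((\Bin(m,x(T))-d)^+\big)\,,
\end{gathered}
\end{equation}
and $\theta(p)$ is given by the first integral with $d$ in place of $k$.

\begin{corollary}\label{C1}
There is $p_k\in[0,1)$ such that $\kappa$, $\theta$ and $\varphi$ vanish on $[0,p_k]$ and are positive on $(p_k,1]$. These three functions are continuous on $[0,1]$, and $\psi$ is continuous on $(p_k,1]$.
\end{corollary}

\proof The three functions are non-decreasing, and they are decreasing limits of their analogs for $r$-supported vertices, which are continuous. So they are right-continuous. The set $\{p:\theta(p)>0\}=\{p:T_p<\infty\}$ is open in $(0,1]$ by Lemma \ref{L1}, and it contains $1$ since every vertex has at least $d$ old children. It is thus of the form $(p_k,1]$. On this set, positivity and continuity follow from \eqref{E4} and Lemma \ref{L1}. \QED

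\subsection{Asymptotics near the threshold}

In this subsection, $C$ denotes constants which do not depend on $p$ or $t$. We begin with a few estimates valid for every $\alpha$. Bounding probabilities by factorial moments gives, for $x,\lambda\in[0,1]$,
\begin{equation}\label{E5}
U+Y\leq C(x^d+\lambda^d)\,,\qquad\P(N_{m,a}(x,\lambda)\geq k)\leq C(x^k+\lambda^k)\,.
\end{equation}
Integrating \eqref{E3}, we get
\begin{equation}\label{E6}
\e^{\gamma t}\lambda(t)=1-p\gamma\int_0^t\e^{\gamma s}Y\,\d s\,,\qquad
\e^{\alpha t}x(t)=p\alpha\int_{-\infty}^t\e^{\alpha s}U\,\d s\,.
\end{equation}
In particular $x\leq p$, and on $[0,T)$ we have $\lambda(t)\leq\e^{-\gamma t}$ and
$$x'\leq(-\alpha+Cx^{d-1})\,x+Cp\lambda^d\,.$$
This inequality has two consequences. First, for each fixed $b<\min(\alpha,d\gamma)$ and all $p$ small enough,
\begin{equation}\label{E7}
x(t)\leq Cp\,\e^{-bt}\,,\qquad0\leq t<T\,.
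\end{equation}
Second, in any range of $p$ where $\int_0^Tx^{d-1}\d t$ is bounded, Gronwall's lemma yields
\begin{equation}\label{E8}
x(t)\leq Cp\,\e^{-\alpha t}\Big(1+\int_0^t\e^{\alpha s}\lambda(s)^d\,\d s\Big)\,,\qquad0\leq t<T\,.
\end{equation}
The two regimes of Theorem \ref{T1} are distinguished by the sign of $d\alpha-\gamma=k\alpha-1$.

\begin{lemma}\label{L3}
Suppose $k\alpha>1$. Then $p_k>0$. As $p\downarrow p_k$, we have $T_p\to\infty$, and each of the quantities
$$\e^{T_p}\kappa(p)\,,\qquad\e^{T_p}\psi(p)\,,\qquad\e^{k\alpha T_p}\varphi(p)$$
converges to a limit in $(0,\infty)$.
\end{lemma}

\proof We may choose $b>\gamma/d$ in \eqref{E7}. Then \eqref{E5} and \eqref{E6} give $\e^{\gamma t}\lambda(t)\geq1-Cp$ on $[0,T)$, so $T=\infty$ when $p$ is small. Thus $p_k>0$, and $T_p\to T_{p_k}=\infty$ as $p\downarrow p_k$.

Now let $p\in(p_k,1]$. Since $Y\geq x^d$ and $x$ is non-increasing, \eqref{E6} shows that $\lambda(t-1)\geq p\gamma\,x(t)^d$ for $1\leq t<T$. Hence $x(t)\leq C\e^{-\gamma t/d}$ on $[0,T)$, and \eqref{E8} applies. We also have $-\lambda'\leq(\gamma+C\lambda^{d-1})\lambda+Cx^d$, and Gronwall's lemma, applied backwards from $\lambda(T)=0$, gives
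\begin{equation}\label{E9}
\lambda(t)\leq C\int_t^T\e^{\gamma(s-t)}x(s)^d\,\d s\,,\qquad 0\leq t<T\,.
\end{equation}
Suppose that $\lambda(t)\leq C\e^{-bt}$ on $[0,T)$ for some $b\geq\gamma$, as is the case for $b=\gamma$. If $db\leq\alpha$, then \eqref{E8} gives $x(t)\leq C(1+t)\e^{-dbt}$. As $d^2\geq4$, \eqref{E9} then allows us to replace $b$ by $2b$. After finitely many steps we have $db>\alpha$, and \eqref{E8} and \eqref{E9} yield
$$x(t)\leq C\e^{-\alpha t}\,,\qquad\lambda(t)\leq C\e^{-d\alpha t}\,,\qquad0\leq t<T\,.$$

By \eqref{E5}, the integrands of $\e^T\kappa$ and $\e^T\psi$ in \eqref{E4} are therefore at most $C\e^{(1-k\alpha)t}$ for $t\geq0$, and they are at most $C\e^t$ for $t\leq0$. They converge pointwise to positive limits by Lemma \ref{L1}, so dominated convergence settles the first two quantities. Likewise $\e^{\alpha t}U\leq C\e^{-(d-1)\alpha t}$ for $t\geq0$, and we see from \eqref{E6} that $\e^{\alpha T}x(T)$ has a limit in $(0,\infty)$. We conclude using $\varphi(p)\sim\binom mk x(T)^k$. \QED

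\begin{lemma}\label{L4}
If $k\alpha\leq1$, then $p_k=0$ and $\kappa$ satisfies the estimates of Theorem \ref{T1}(ii).
\end{lemma}

\proof Let $p$ be small. By \eqref{E7} we may use \eqref{E8}, and since now $d\gamma>\alpha$, we get $x(t)\leq Cp\,\e^{-\alpha t}$ on $[0,T)$. On the other hand, $x(t)\geq x(0)\e^{-\alpha t}$ and $x(0)\geq pU(0,1)$. Thus $x(t)\asymp p\,\e^{-\alpha t}$. We insert the bounds $x^d\leq Y\leq C(x^d+\lambda^d)$ in \eqref{E6}, where the term $\lambda^d$ contributes $O(p)$. As $\gamma-d\alpha=1-k\alpha\geq0$, this forces $T<\infty$, so that $p_k=0$, and it also gives
\begin{equation}\label{E10}
p^k\int_0^T\e^{(1-k\alpha)t}\,\d t\asymp1\,.
\end{equation}
In the integral for $\e^T\kappa(p)$, the part $t\leq0$ lies between two positive constants, because $\lambda\geq1$ there. The part $t\geq0$ is bounded, by \eqref{E5}, \eqref{E10} and the inequality $k\gamma>1$. So $\kappa(p)\asymp\e^{-T}$, and our claims follow from \eqref{E10}. \QED

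\subsection{Trading percolation for a drift}

We now show that infinite $d$-ary subtrees may be replaced by finite ones which end at vertices of large degree. Let $L$ be a large parameter, and set
$$D=\e^{\gamma L/2}\,,\qquad R=\lceil L^3\rceil\,,\qquad M=\exp(L^5)\,.$$
What will matter in Section \ref{S3} is that $M^R\e^{-cD}\to0$ as $L\to\infty$, for every $c>0$.

Call \emph{hub} a vertex with degree at least $D$ in the subgraph spanned by the vertices born before time $-\ln2$. For $\ell\in\{d,k\}$, an \emph{$\ell$-witness} for a vertex $v$ is a tree of open edges, rooted at $v$ and of height at most $R$, such that:
\begin{itemize}
\item $v$ has $\ell$ children, and every other vertex either has $d$ children, or is a leaf and a hub;
\item all its vertices have degree at most $M$ in the ambient graph.
\end{itemize}
In both definitions, degrees count all edges, open or not.

\begin{lemma}\label{L5}
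Let $p\in(0,1]$. The lower limit as $L\to\infty$ of the probability that the root of $\T$ has a $d$-witness is at least $\theta(p)$. The same holds for $k$-witnesses, with $\kappa(p)$ in place of $\theta(p)$.
\end{lemma}

\proof Fix $h>0$ and set $\varrho=\e^{-\alpha h}$ and $p'=p\varrho^2$. By Corollary \ref{C1}, it suffices to prove the lower bounds $\theta(p')$ and $\kappa(p')$. Write $t(v)$ for the birth time of $v$, $j(v)$ for the number of old vertices on the branch from the root to $v$ (including $v$), and
$$\hat t(v)=t(v)+h\,j(v)\,.$$
We explore $\T$ from the root. A vertex with $t(v)<-L$ is called terminal, and we do not continue beyond it. The root is terminal with probability $\e^{-L}$, and we discard this event; terminal vertices are then old. The exploration keeps
\begin{itemize}
\item a young child $v$, if it is open and $\hat t(v)\leq0$;
\item an old child $v$, if it is open, was born more than $h$ before its parent, and, in case it is terminal, is a hub.
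\end{itemize}

Let us describe the tree which is kept in terms of the times $\hat t$. An old child is born more than $h$ before its parent with probability $\varrho$, and given this, the decrease of $\hat t$ from parent to child is exponential with rate $\alpha$, by lack of memory. The intensity of young children depends only on differences of birth times. Since $t\leq\hat t$, the young children with $\hat t\leq0$ of a vertex $v$ thus form, on the scale $\hat t$, a Poisson process on the whole of $(\hat t(v),0]$ with intensity $\Gamma\gamma\e^{\gamma(s-\hat t(v))}\d s$. Lastly, whether a terminal vertex is a hub is decided by its strength and its children, which are not otherwise explored. The number of its young children born before $-\ln2$ is Poisson with parameter at least $\Gamma(2^{-\gamma}\e^{\gamma L}-1)$. So for $L$ large it is a hub with probability at least $\varrho$, whatever its birth time.

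The kept tree therefore has the following law. Take a copy of $\T$ with birth times $\hat t$, cut each branch at the first vertex where $\hat t-hj<-L$, retain the edges independently with probabilities which are all at least $p'$, and take the cluster of the root. In particular, with probability at least $\theta(p')-\e^{-L}$ for $\ell=d$ and $\kappa(p')-\e^{-L}$ for $\ell=k$, the kept tree has a subtree in which the root has $\ell$ children and every other vertex either has $d$ children or is terminal. Kept terminal vertices are hubs, so it only remains to control the height and the degrees.

If the kept tree has height greater than $R$, then $\T$ has a branch of length $R$ with all its birth times in $[-L,0]$. This branch has at most $L/h$ old vertices, because $\hat t\leq0$. Pick $\vartheta>\gamma$ with $(a+1)\gamma/(\vartheta-\gamma)\leq1/4$, and give the weight $\e^{-\vartheta s}$ to a step along which the birth time changes by $s$. The expected total weight of the young children of a vertex is at most $1/4$. The total weight of its old children with $s\geq-L$ is at most $m\e^{\vartheta L}$. A branch as above has weight at least $\e^{-\vartheta L}$, and there are $2^R$ sequences of types. The expected number of these branches is thus at most
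$$\e^{\vartheta L}\,2^R\,(4m\e^{\vartheta L})^{L/h}\,4^{-R}=2^{-R}\e^{O(L^2)}\,,$$
which tends to $0$.

Finally, consider the vertices of $\T$ at height at most $R$ with no terminal strict ancestor. Their expected number is at most $(R+1)(m+(a+1)\e^{\gamma L})^R=\e^{O(L^4)}$. The expected number of those born before $-L-L^{9/2}$ is at most $\e^{O(L^4)}\exp(-\alpha L^{9/2})$, which tends to $0$. Each of the others has conditional mean degree $\exp(O(L^{9/2}))$. By Markov's inequality, all have degree at most $M$ with probability tending to $1$. \QED

\section{Growing the core with preferential attachment}\label{S3}

We return to finite graphs, fix $p$, and drop the superscript $(p)$. Our link with the preceding section is the following theorem, due to \cite{BBCS} for $\beta\geq0$ and to \cite{GHHR} in the present form. For each $r$, consider the ball of radius $r$ around $v$ in $G_n$, each vertex $u$ being labeled by $u/n$. Then the empirical distribution of these balls, over $v\in\{0,\ldots,n\}$, converges weakly in probability to the law of the ball of radius $r$ in $\T$, each vertex being labeled by the exponential of its birth time. This extends at once to i.i.d. marks on the edges.

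We note two consequences. Call $v$ \emph{regular} if its ball of radius $r$ in $G_n$ is a tree. Then all but $o(n)$ vertices are regular and have no vertex of a given initial segment of length $o(n)$ in their ball. Moreover, the root of $\T$ has mean degree $m+a\gamma/\alpha=2m$, which is also the limit of the average degree in $G_n$. So the degree of a uniform vertex is uniformly integrable.

The upper bounds come for free. Let $S_{n,r}$ be the set of regular vertices which are $r$-supported in their ball. Then $n^{-1}|S_{n,r}|$ converges in probability to a limit which decreases to $\theta(p)$ as $r\to\infty$. Call \emph{seeds} the vertices $0,\ldots,K$, and list the other elements of $A_{n,K}$ in such an order that each has $d$ neighbors which are seeds or come earlier. We fix $d$ such neighbors and call them its activators. By following activators, we see that a regular vertex of $A_{n,K}$ with no seed in its ball belongs to $S_{n,r}$. Similarly, a regular vertex of the core has $k$ open children which are $(r-1)$-supported. Hence for every $\delta>0$ and $K=o(n)$, with probability tending to $1$,
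\begin{equation}\label{E11}
|A_{n,K}|\leq(\theta(p)+\delta)n\quad\hbox{and}\quad|C_n|\leq(\kappa(p)+\delta)n\,.
\end{equation}

We shall prove the lower bounds by induction over dyadic scales. This requires error probabilities which are summable along the scales.

\begin{lemma}\label{L6}
Let $F_n$ be a function of the heads and marks of the edges of $G_n$ which changes by at most $1$ when one head or one mark is modified. Then ${\rm Var}(F_n)=O(n^{2-\alpha})$.
\end{lemma}

\proof The weight $\deg(u)+\beta$ equals $a$ plus the number of edges which $u$ has received from the vertices $2,3,\ldots$. We may thus build $G_n$ from independent choices, one for each edge $e$ with tail $v\geq2$: the edge either picks a uniform vertex in $\{0,\ldots,v-1\}$, or copies the head of an earlier edge with tail at least $2$. Each such edge is copied with probability $1/W_e$, where $W_e=(2m+\beta)v+O(1)$ is the deterministic total weight.

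Resampling the choice of $e$ can only alter the heads of $e$ and of the edges which copy it, directly or not. Let $N$ be their number. When a later edge $e'$ is placed, $N$ increases by $1$ with probability $N/W_{e'}$, so $\E(N(N+1))$ is multiplied by $1+2/W_{e'}$. At time $n$, we thus have $\E(N^2)\leq C(n/v)^{2\gamma}$. The Efron--Stein inequality gives
$${\rm Var}(F_n)\leq Cn+C\sum_{v\leq n}(n/v)^{2\gamma}\leq Cn+Cn^{\gamma}\sum_{v\leq n}(n/v)^{\gamma}=O(n^{1+\gamma})\,,$$
as claimed. \QED

Write $n'=\lfloor n/2\rfloor$ and assume $K\leq n'$. The hubs of $G_n$ are the vertices with degree at least $D$ in $G_{n'}$, and witnesses are defined as before. Let $C_{n,K}$ be the largest set containing the seeds in which every other vertex has at least $k$ neighbors, in $G^{(p)}_n$. We say that a vertex $u\leq n'$ is \emph{certified} if there are $k$ vertices in $(n',n]$, each of which has open edges to $u$ and to $d$ distinct elements of $A_{n',K}\setminus\{u\}$.

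\begin{lemma}\label{L7}
{\rm (i)} Certified vertices belong to $A_{n,K}\cap C_{n,K}$. If all the seeds are certified, then $C_{n,K}\subset C_n$.

{\rm (ii)} For $p,\eta>0$, there is $c>0$ such that the following holds for all large $L$, when $n$ is large enough, uniformly in $K$. Condition on $G_{n'}$ and its marks, and suppose that $|A_{n',K}|\geq\eta n$. Then each hub fails to be certified with probability at most $\e^{-cD}$, and the probability that more than $2n\e^{-cD}$ hubs fail is exponentially small in $n$.
\end{lemma}

\proof (i) Let $u$ be certified by $w_1,\ldots,w_k$. The $w_i$ belong to $A_{n,K}$, and hence so does $u$. Consider the set formed by $u$, the $w_i$, the $d$ neighbors of each $w_i$ in $A_{n',K}$, and all the iterated activators of the latter in $A_{n',K}$. In this set, $u$ and the $w_i$ have at least $k$ neighbors. Any other element which is not a seed has its $d$ activators, and one more neighbor which comes later in the list or is some $w_i$. So the set is contained in $C_{n,K}$. In particular, a certified seed has $k$ neighbors in $C_{n,K}$, which proves the second claim.

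(ii) For $w\in(n',n]$ and a hub $u$, consider the event that the first $k$ edges of $w$ are open, that the first has head $u$, and that the next $d$ have distinct heads in $A_{n',K}\setminus\{u\}$. For a given $w$, these events are disjoint. Every vertex has weight at least $a$, so given the past, each of them has probability at least $c_1D/n$, where $c_1>0$ does not depend on $L$. After thinning, we may thus think that $n-n'$ balls are thrown independently, that each falls on any given hub with probability $c_1D/n$, and that a hub which receives $k$ balls is certified. The first claim is now a Chernoff bound. The second follows from the bounded differences inequality, since moving one ball changes the number of hubs with fewer than $k$ balls by at most $1$. \QED

The point of (ii) is that the proportion of failures is far smaller than $M^{-R}$, so we need not know where they are located.

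\begin{corollary}\label{C2}
Let $p>p_k$ and $\delta>0$. For every sufficiently large $K$,
$$\liminf_{n\to\infty}\P\big(|A_{n,K}|\geq(\theta(p)-\delta)n\ \hbox{ and }\ |C_n|\geq(\kappa(p)-\delta)n\big)\geq1-\delta\,.$$
\end{corollary}

\proof We may assume that $\delta<\theta(p)/2$ and, as $A_{n,K}$ increases with $K$, that $K$ is a power of $2$. Set $\eta=\theta(p)/8$ and take $c$ from Lemma \ref{L7}. Fix $L$ so large that Lemma \ref{L7} applies, that $4M^R\e^{-cD}\leq\delta/2$, and that the two probabilities in Lemma \ref{L5} exceed $\theta(p)-\delta/4$ and $\kappa(p)-\delta/4$.

Let $Z_n$ and $Z'_n$ count the vertices of $G_n$ which have, respectively, a $d$-witness and a $k$-witness. By local convergence, $\E(Z_n)/n$ and $\E(Z'_n)/n$ converge to these two probabilities. A given vertex belongs to witnesses for at most $2M^R$ vertices, because degrees in a witness are at most $M$. Modifying one head or one mark only affects witnesses which contain one of three vertices, so it changes $Z_n$ and $Z'_n$ by $O(M^R)$. By Lemma \ref{L6}, outside an event of probability $O(n^{-\alpha})$,
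$$Z_n\geq(\theta(p)-\delta/2)n\quad\hbox{and}\quad Z'_n\geq(\kappa(p)-\delta/2)n\,.$$

By Lemma \ref{L7}(i), a vertex having a $d$-witness whose leaves are all certified belongs to $A_{n,K}$. Likewise, a vertex having such a $k$-witness belongs to $C_{n,K}$. If at most $2n\e^{-cD}$ hubs are not certified, then at most $4M^R\e^{-cD}n\leq\delta n/2$ vertices have a witness containing one of them. So, outside an event of probability $O(n^{-\alpha})$, uniformly in $K\leq n'$,
\begin{equation}\label{E12}
|A_{n',K}|\geq\eta n\quad\Longrightarrow\quad|A_{n,K}|\geq(\theta(p)-\delta)n\ \hbox{ and }\ |C_{n,K}|\geq(\kappa(p)-\delta)n\,.
\end{equation}

We have $|A_{K,K}|=K+1$. Applying \eqref{E12} for $n=2K,4K,\ldots$, we see that with probability $1-O(K^{-\alpha})$, the bound $|A_{2^j,K}|\geq\theta(p)2^{j-1}$ holds whenever $2^j\geq K$. On this event, $|A_{n',K}|\geq\eta n$ for all $n\geq2K$, since $A_{n,K}$ increases with $n$. We may therefore apply \eqref{E12} once more, for an arbitrary large $n$.

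Finally, the degree of each seed tends to infinity a.s., since every new vertex $n$ is attached to it with conditional probability at least of order $1/n$. So for any value of $L$, the seeds are eventually hubs. Letting $L\to\infty$ in Lemma \ref{L7}(ii), we see that on the event above they are all certified with probability tending to $1$, and then $C_{n,K}\subset C_n$. \QED

Together with \eqref{E11}, Corollary \ref{C2} establishes the laws of large numbers for $|C_n|$ and $|A_{n,K_n}|$. All but $o(n)$ elements of $A_{n,K}$ lie in $S_{n,r}$, so it also shows that these two sets almost coincide. Precisely, for $p>p_k$, $\delta>0$, and all sufficiently large $r$ and $K$,
\begin{equation}\label{E13}
\limsup_{n\to\infty}\P\big(|A_{n,K}\,\triangle\,S_{n,r}|>\delta n\big)\leq\delta\,.
\end{equation}

\section{Rigidity, excess and the critical exponent}\label{S4}

The remaining claims are proved by examining the effect of one new vertex, in the spirit of the cavity computation of \cite{ASS}. We start with rigidity. Recall that a.s. any $k=d+1$ of the points $z_u$ are affinely independent.

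\begin{lemma}\label{L8}
For every $p$, $n^{-1}\rho_n$ converges in probability to $\theta(p)$.
\end{lemma}

\proof For the upper bound, let $v$ be regular and not in $S_{n,r}$. We construct a motion which vanishes outside the ball of $v$, but not at $v$. At most $d-1$ open children of $v$ are $(r-1)$-supported. We give velocity $0$ to these and to their descendants, and choose $\nu_v\neq0$ orthogonal to the corresponding edges. Any other open child $u$ has at most $d-1$ open children which are $(r-2)$-supported. We give velocity $0$ to these and their descendants as well. Then $\nu_u$ is subject to at most $d$ independent linear constraints, including the one from $v$, and we can satisfy them. We continue in this way and give velocity $0$ to all remaining vertices. The construction stops before height $r$, since every vertex is $0$-supported.

If $v$ belonged to a rigid set with $d$ vertices outside its ball, then $\nu_v$ would be orthogonal to $d$ independent directions, which is impossible. Only $o(n)$ balls have size of order $n$, so a rigid set of size at least $\delta n$ has only $o(n)$ elements outside $S_{n,r}$. This gives the upper bound.

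For the lower bound, let $p>p_k$ and fix $K$. For $n\geq K$, let $V_n$ be the space of restrictions to the seeds of the motions of $G^{(p)}_n$. These spaces decrease with $n$ and have dimension at most $d(K+1)$. The velocity of a vertex is determined by those of its activators, so a motion is determined on $A_{n,K}$ by its restriction to the seeds.

We claim that if $n+1$ has open edges to distinct vertices $u_0,\ldots,u_d\in A_{n,K}$ which do not form a rigid set in $G^{(p)}_n$, then a.s. $V_{n+1}\neq V_n$. The argument is the classical one with a quadric \citep{BoR}. Choose, independently of $z=z_{n+1}$, a motion $\nu$ of $G^{(p)}_n$ which does not preserve all the distances between the $u_i$. Write $\nu_{u_i}=Bz_{u_i}+b$ for a matrix $B$ and a vector $b$. The quadratic form $Q(\xi)=\langle\xi,B\xi\rangle$ is not zero, and there is a unique affine function $\ell$ such that $Q+\ell$ vanishes at all the $z_{u_i}$. If $V_{n+1}=V_n$, then some motion of $G^{(p)}_{n+1}$ agrees with $\nu$ at the $u_i$. Denote by $\nu'$ its value at $n+1$. The function
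$$\xi\mapsto\langle\xi-z,B\xi+b-\nu'\rangle$$
is the sum of $Q$ and an affine function, and it vanishes at the $z_{u_i}$ and at $z$. Hence $(Q+\ell)(z)=0$, an event of probability zero. This proves the claim.

Let $J_n$ be the number of $k$-tuples of distinct elements of $A_{n,K}$ which are not rigid in $G^{(p)}_n$. The first $k$ edges of $n+1$ are open and lead to a given $k$-tuple with probability at least $cn^{-k}$. By the claim,
$$c\sum_{n\geq K}n^{-k}\,\E(J_n)\leq d(K+1)\,,$$
so $J_n=o(n^k)$ in probability. When $|A_{n,K}|$ is of order $n$, averaging provides $d$ distinct vertices which form a rigid $k$-tuple with all but $o(n)$ elements $u$ of $A_{n,K}$. After subtracting an infinitesimal isometry of $\R^d$, any motion vanishes at these $d$ vertices, and hence at every such $u$. So these elements form a rigid set, and we conclude using Corollary \ref{C2}. \QED

We next compute the excess in two ways, by letting first $n$ and then $p$ vary.

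\begin{lemma}\label{L9}
For every $p$, $n^{-1}X^{(p)}_n$ converges in probability and in mean to $\varphi(p)$. Furthermore, $\varphi'=\psi$ on $(p_k,1)$.
\end{lemma}

\proof We first record two deterministic facts. Removing from $S$ a vertex with at most $d$ neighbors in $S$ does not decrease $e(S)-d|S|$. So the maximum defining $X_n$ is attained at a subset of the core. Next, let $X_{n,K}$ be the same maximum over the sets which contain the seeds, so that $0\leq X_n-X_{n,K}\leq d(K+1)$. Adding to $S$ a vertex with at least $d$ neighbors in $S$ does not decrease $e(S)-d|S|$ either. So the maximum defining $X_{n,K}$ is attained at a set which contains $A_{n,K}$. As a consequence,
\begin{equation}\label{E14}
X_{n+1}-X_n\leq(I_n-d)^+\,,\qquad X_{n+1,K}-X_{n,K}\geq(I'_n-d)^+\,,
\end{equation}
where $I_n$ is the degree of $n+1$ in $C_{n+1}$ (zero if it is not in the core), and $I'_n$ is the number of its neighbors in $A_{n,K}$ through open edges.

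Let $\omega_n$ be the probability measure on $\{0,\ldots,n\}$ proportional to $\deg(u)+\beta$ in $G_n$. Up to an error $O(1/n)$ in total variation, the heads of the edges of $n+1$ are i.i.d. with law $\omega_n$. By local convergence and uniform integrability, with probability tending to $1$ they are regular and have disjoint balls of radius $r$ in $G_n$. For the same reasons, $\omega_n(S_{n,r})$ converges in probability to
$$w_r=(2m+\beta)^{-1}\,\E\big(\deg(\varnothing)+\beta\,;\ \varnothing\hbox{ is $r$-supported}\big)\,,$$
where $\varnothing$ is the root of $\T$. Given the birth time $t$ of the root and the rest of the tree, its strength has the gamma law with shape $\deg(\varnothing)+\beta$ and rate $\e^{-\gamma t}$. We may thus replace $\deg(\varnothing)+\beta$ by $\e^{-\gamma t}\Gamma$ in the expectation. Biasing by $\Gamma$ changes the shape $a$ into $a+1$, that is, it turns the root into an old vertex. Since $a/(2m+\beta)=\alpha$, we get
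$$\lim_{r\to\infty}p\,w_r=p\int_{-\infty}^0\alpha\e^{\alpha t}u(t)\,\d t=\bar x(0)\,.$$

When the heads are regular with disjoint balls, an edge of $n+1$ can belong to $C_{n+1}$ only if it is open and its head is in $S_{n,r}$. So the first inequality in \eqref{E14} gives $\limsup\E(X_{n+1}-X_n)\leq\varphi(p)$. If $p>p_k$, then by \eqref{E13} and uniform integrability, $\omega_n(A_{n,K})$ is close to $w_r$ in mean when $r$ and $K$ are large. So the second inequality shows that $\liminf\E(X_{n+1,K}-X_{n,K})$ is at least $\varphi(p)-\varepsilon$, for any given $\varepsilon>0$ and $K$ large. Summing over $n$, we obtain $\E(X_n)/n\to\varphi(p)$. Convergence in probability and in mean follows from Lemma \ref{L6}.

Now let $p_k<p_1<p_2\leq1$, and call an edge intermediate if its mark lies in $(p_1,p_2]$. We may ignore parallel edges, whose number is $o(n)$. By the two deterministic facts, $X^{(p_2)}_n-X^{(p_1)}_n$ is at most the number of intermediate edges in $C^{(p_2)}_n$. Up to an error $d(K+1)$, it is also at least the number of intermediate edges with both ends in $A^{(p_1)}_{n,K}$.

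We count edges at their tails. Deleting the edge between the root of $\T$, born at time $t$, and one of its $m$ old children leaves two trees which are independent given $t$. The first is distributed as the tree of descendants of a young vertex born at time $t$. So at parameter $p$, the two roots are both supported with probability $y(t)\bar x(t)/p$, independently of the mark of the deleted edge. The integral of this quantity against $m\e^t\d t$ is $\psi(p)$.

If an edge of $C^{(p_2)}_n$ has a tree as its neighborhood of radius $r$, then each of its ends is $r$-supported on its own side at parameter $p_2$. For the second count, we replace $A^{(p_1)}_{n,K}$ by $S_{n,r}$ using \eqref{E13} and uniform integrability, and we recall that intermediate edges are closed at parameter $p_1$. Letting $n\to\infty$ and then $r,K\to\infty$, we arrive at
$$(p_2-p_1)\,\psi(p_1)\leq\varphi(p_2)-\varphi(p_1)\leq(p_2-p_1)\,\psi(p_2)\,.$$
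The second claim follows, since $\psi$ is continuous. \QED

We can now finish the proofs of the two theorems. Theorem \ref{T2} follows from Corollary \ref{C1}, the law of large numbers for $|A_{n,K_n}|$ in Section \ref{S3}, and Lemmas \ref{L8} and \ref{L9}. As for Theorem \ref{T1}, the law of large numbers was proved in Section \ref{S3}, continuity is part of Corollary \ref{C1}, and (ii) is Lemma \ref{L4}.

Suppose finally that $k\alpha>1$, so that $p_k>0$ by Lemma \ref{L3}. On $(p_k,1)$, Lemma \ref{L9} gives
$$\frac{\d}{\d p}\,\varphi^{1-1/(k\alpha)}=\Big(1-\frac1{k\alpha}\Big)\,\frac{\e^{T_p}\psi(p)}{\big(\e^{k\alpha T_p}\varphi(p)\big)^{1/(k\alpha)}}\,.$$
By Lemma \ref{L3}, the right-hand side has a limit in $(0,\infty)$ as $p\downarrow p_k$. Since $\varphi$ is continuous and $\varphi(p_k)=0$, the function $\varphi(p)^{1-1/(k\alpha)}$ is equivalent to a positive multiple of $p-p_k$. By Lemma \ref{L3} again, so is $\e^{-(k\alpha-1)T_p}$, and hence so is $\kappa(p)^{k\alpha-1}$. This is (i).

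\end{document}
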